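\documentclass[12pt]{article}
\usepackage{a4, amsfonts, amssymb, latexsym, amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\finpf}{\hfill$\Box$\par\bigskip}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fx}{\mathfrak x}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Cl}{\mathrm{Cl}^+(F)}
\newcommand{\ord}{\mathrm{ord}}
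\begin{document}

\begin{center}
{\large\bf MODULAR ABELIAN VARIETIES WITH\\ PRINCIPAL POLARISATIONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine when a simple factor of $J_0(p)$, $p$ prime, is isogenous to a
principally polarised abelian variety with maximal real multiplication: the
answer depends only on the coefficient field and the Eisenstein primes. In
dimension $2$ this decides which newforms of prime level come from curves of
genus $2$, and shows that almost no real quadratic field occurs for such a curve.
\end{abstract}

\section{Introduction}\label{intro}
Let $f$ be a newform of weight $2$ on $\Gamma_0(N)$, let $F$ be the totally real
field generated by its coefficients, and let $A_f$ be the abelian variety over
$\Q$ attached to it by Shimura. When $F$ is quadratic, one would like to
represent $f$ by a curve of genus $2$. P. R. Bending~\cite{bending} did this
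for $F=\Q(\sqrt2)$ and $N\leq500$. In \S8 of that paper he asks whether an
abelian surface over $\Q$ with quadratic endomorphism algebra can always be
replaced, within its isogeny class over $\Q$, by a principally polarised one
whose endomorphism ring is the maximal order.

The question was studied by J. Wilson~\cite{wilson}, and by J. Gonz\'alez,
J. Gu\`ardia and V. Rotger~\cite{GGR}. The answer is yes if $F$ is real and has
narrow class number $1$ (\cite{GGR}, \S3), and there is a test for whether a
given variety is principally polarisable, starting from its Riemann form
(\cite{GGR}, \S2). E. W. Howe~\cite{howe1,howe2} has developed an obstruction
theory for general isogeny classes. For real multiplication the obstruction lies
in a quotient of the narrow class group of $F$. The purpose of this paper is to
evaluate it.

We show that the obstruction can be read off at any one prime of multiplicative
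reduction: it is the class of the different of $F$ times the annihilator of the
component group (Theorem~\ref{local}). This holds in every dimension and over
every number field. There is a similar statement at primes of non-abelian
inertia above $2$ and $3$.

We deduce that, when $N$ is prime, the obstruction is the class of the different
modulo squares and Eisenstein primes (Theorem~\ref{prime}). Thus every simple
factor of $J_0(p)$ is isogenous over $\Q$ to a variety with period lattice
$\OO+\OO\tau$, where $\OO$ is the ring of integers of $F$ and $\tau$ lies in a
product of upper half planes. This component of the Hilbert modular variety
is not in general the principally polarised one. The same holds for $N=Mp$ when
$M$ is squarefree and $X_0(M)$ has genus $0$.

We then treat quadratic fields, of discriminant $D$ say. If $D$ is a sum of two
squares, every newform of prime level comes from a curve of genus $2$, whatever
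the class group of $F$. If not, it comes from a curve only when it has suitable
Eisenstein congruences (Theorem~\ref{curves}). As a consequence, for all $D$
outside an explicit set of density $0$, there is no such curve of any prime
level (Theorem~\ref{rare}). The first field excluded is $\Q(\sqrt{77})$.

Finally, we construct modular abelian varieties with totally real coefficient
field, of dimension $2$ and of arbitrarily large dimension, which are isogenous
to no principally polarised variety at all (Theorem~\ref{none}). So the answer
to Bending's question is no in general.

We should say what is not proved. Coleman's conjecture (see~\cite{BFGR})
predicts that only finitely many quadratic fields are coefficient fields of
newforms of weight $2$. Theorem~\ref{rare} is an explicit step in this direction
for jacobians, but we do not show that any field fails to be a coefficient
field. We also have no formula for the obstruction when $N$ is a square.

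\medskip
In what follows, $K\subset\C$ is a number field, and $F$ is a totally real field
of degree $g$ with ring of integers $\OO$, different $\fd$ and narrow class
group $\Cl$. The letter $\lambda$ denotes a prime of $\OO$, and $l$ its residue
characteristic. An abelian variety $A$ over $K$ is {\em of type $F$} if
$\dim A=g$ and $\End_K(A)\otimes\Q=F$. It is {\em maximal} if
$\End_K(A)=\OO$. Isogenies and polarisations are defined over the ground field
unless we say otherwise.

\section{Polarisations in an Isogeny Class}\label{isog}
In this section, we set up the obstruction. The class $c(A)$ below is the
inverse of the class of Rapoport's polarisation module~\cite{rapoport}, and the
passage to isogeny classes is in the spirit of~\cite{howe1,howe2}.

Let $A$ be of type $F$ and put $H_A=H_1(A(\C),\Z)$. Varieties isogenous to $A$
correspond to lattices in $H_A\otimes\Q$ all of whose $l$-adic completions are
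Galois stable. Since $\OO H_A$ is such a lattice, the isogeny class has maximal
members.

\begin{lemma}\label{class}
Let $A$ be maximal and let $\mu$ be a polarisation on $A$. Then
$\ker\mu=A[\fk]$ for an ideal $\fk$ of $\OO$, whose class $c(A)\in\Cl$ does not
depend on $\mu$. The variety $A$ has a principal polarisation if and only if
$c(A)=1$. If $c(A)=[\fd]$, then $A(\C)\cong\C^g/(\OO+\OO\tau)$, where every
coordinate of $\tau$ has positive imaginary part.
\end{lemma}
\pf A positive involution of a totally real field is trivial, so $F$ is fixed by
the Rosati involution. Hence the Riemann form of $\mu$ is $\Tr_{F/\Q}\circ\psi$
for an alternating $F$-bilinear form $\psi$ on the plane $H_A\otimes\Q$. Let
$\fa$ be the fractional ideal generated by $\psi(H_A,H_A)$. As $H_A$ is locally
free of rank $2$, its dual for the Riemann form is $(\fa\fd)^{-1}H_A$. So
$\fk=\fa\fd$.

Any other polarisation is $\mu\alpha$ with $\alpha\in F^*$. The tangent space is
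the orthogonal sum of $g$ eigenlines for $F$, so $\mu\alpha$ is a polarisation
exactly when $\alpha$ is totally positive and $\alpha\fk$ is integral. Its
kernel is then $A[\alpha\fk]$. This proves all but the last statement.

If $c(A)=[\fd]$, then $\fa$ has a totally positive generator. So $H_A$ is free,
with a basis $e_1,e_2$ such that $\psi(e_1,e_2)$ is totally positive. By the
positivity of the Riemann form, the ratios of $e_1$ to $e_2$ in the $g$
eigenlines have imaginary parts of the same sign. We take $\tau$ to be this
vector of ratios or its negative.
\finpf

Call $\lambda$ {\em reducible} if $A[\lambda]$ contains a Galois stable line
over $\OO/\lambda$, where $A$ is maximal. By the Brauer--Nesbitt theorem, this
depends only on the isogeny class. Let $R$ be the subgroup of $\Cl$ generated by
the squares and the classes of the reducible primes.

\begin{prop}\label{coset}
As $B$ runs through the maximal varieties isogenous to a maximal variety $A$,
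the class $c(B)$ runs through the coset $c(A)R$.
\end{prop}
\pf An isogeny $A\rightarrow B$ gives an inclusion $H_A\subset H_B$. Let $\fn$
be its index ideal. Then $\bigwedge^2H_A=\fn\bigwedge^2H_B$, so
\begin{equation}
c(A)=[\fn]c(B).\label{index}
\end{equation}
Suppose that $\lambda$ is not reducible, and complete at $\lambda$. Choose $j$
such that $\lambda^jH_B$ lies in $H_A$ but not in $\lambda H_A$. Its image in
$H_A/\lambda H_A\cong A[\lambda]$ is non-zero and Galois stable, so
$\lambda^jH_B=H_A$ by Nakayama's lemma. Thus $\ord_\lambda\fn=2j$, and it follows
that $[\fn]\in R$.

Conversely, each element of $R$ is the class of an ideal
$\fn=\fb^2\lambda_1\cdots\lambda_t$, with $\fb$ integral and the $\lambda_i$
distinct and reducible. Divide $A$ by a stable line in each $A[\lambda_i]$, and
divide the result by its $\fb$-torsion. This gives a maximal $B$ satisfying
(\ref{index}).
\finpf

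The image of $c(A)$ in $\Cl/R$ is therefore an invariant of the isogeny class.
We call it the {\em obstruction}. It is trivial if and only if the class has a
maximal principally polarised member. For surfaces, the word `maximal' can be
dropped:

\begin{prop}\label{surface}
If $g=2$ and the isogeny class has a principally polarised member, then the
obstruction is trivial.
\end{prop}
\pf Let $B$ be principally polarised, and take an isogeny $A\rightarrow B$ with
$A$ maximal and with kernel $C$. The pullback of the polarisation has kernel
$A[\fk]$, which is an extension of the Cartier dual of $C$ by $C$. So, for each
$l$, the $l$-part of $A[\fk]$ has even length as a Galois module.

If $l$ is inert in $F$, or if some prime above $l$ is reducible, then the
classes of all primes above $l$ lie in $R$. Otherwise each $\lambda\mid l$ has
residue field $\F_l$ and $A[\lambda]$ is a simple Galois module. Then
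$\sum_{\lambda\mid l}\ord_\lambda\fk$ is even, so the $l$-part of $\fk$ is a
square times a power of $(l)$. Hence $[\fk]\in R$.
\finpf

By class field theory, the non-trivial characters of $\Cl/R$ are the Artin
characters $\epsilon_L$ of the quadratic extensions $L/F$ which are unramified
at all finite primes and in which all reducible primes split. Call these
extensions {\em admissible}, and let $s(L)$ be the number of complex places of
$L$. The next lemma is the computation behind Hecke's theorem that $\fd$ is a
square in the ordinary class group (see~\cite{armitage}).

\begin{lemma}\label{hecke}
If $L/F$ is quadratic and unramified at all finite primes, then $s(L)$ is even
and $\epsilon_L(\fd)=(-1)^{s(L)/2}$.
\end{lemma}
\pf The product of the local root numbers of $\epsilon_L$ is
$i^{-s(L)}\epsilon_L(\fd)$. It equals $1$, because the $L$-function of
$\epsilon_L$ is $\zeta_L/\zeta_F$.
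\finpf

\section{The Obstruction at a Bad Prime}\label{bad}
In this section, we compute $c(A)$ modulo squares from the reduction of $A$ at a
single place. Note that if $A$ has semistable bad reduction, then the reduction
is totally multiplicative, since $F$ acts on the rational character group of the
toric part. We prove the following theorem:

\begin{theorem}\label{local}
Let $A$ be a maximal abelian variety of type $F$ over $K$, and let $v$ be a
finite place of $K$, of residue characteristic $p$. Then
\begin{equation}
c(A)\equiv[\fd\fm]\quad\mbox{modulo squares in }\Cl\label{formula}
\end{equation}
in each of the following cases:
\begin{enumerate}
\item[(i)] $A$ has multiplicative reduction at $v$, and $\fm$ is the annihilator
of the geometric component group $\Phi_v$ of the N\'eron model. In this case
$\Phi_v\cong\OO/\fm$.
\item[(ii)] $p$ is $2$ or $3$, the inertia group at $v$ acts on the Tate modules
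$T_l(A)$, $l\neq p$, through a finite non-abelian group, and $\fm$ is a suitable
product of primes above $p$.
\end{enumerate}
\end{theorem}
In both cases the reduction supplies an invertible $\OO$-module with a positive
definite form. Case (i) is implicit in the description of the cusps of Hilbert
modular varieties in~\cite{rapoport}. Combined with Proposition~\ref{coset} and
Lemma~\ref{hecke}, it gives the following criterion.

\begin{corollary}\label{criterion}
In case (i), $A$ is isogenous to a maximal principally polarised variety if and
only if $\epsilon_L(\fm)=(-1)^{s(L)/2}$ for every admissible $L$.
\end{corollary}

\pf {\bf(of Theorem~\ref{local})} Fix a polarisation $\mu$, with kernel
$A[\fk]$. We will use the fact that a positive definite symmetric
$\Q$-bilinear form on $F$, for which all elements of $F$ are self-adjoint, is
$(x,y)\mapsto\Tr_{F/\Q}(\alpha xy)$ with $\alpha$ totally positive.

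\medskip
Consider case (i). Let $X,Y$ be the character groups of the tori in the
reductions of $A$ and of its dual. They are invertible $\OO$-modules.
Grothendieck's monodromy pairing $u\colon Y\times X\rightarrow\Z$ is functorial,
and has the following two properties (\cite{SGA}, \S\S10 and 11). There is an
exact sequence
\[0\rightarrow Y\rightarrow\Hom(X,\Z)\rightarrow\Phi_v\rightarrow0,\]
and the form $u(y,\mu^*y')$ on $Y$ is symmetric and positive definite.

For $a\in\fk^{-1}$ and $b\in\fk$, both $\mu a$ and $b\mu^{-1}$ are
homomorphisms. Hence $\mu^*Y=\fk X$. Identify $X$ with a fractional ideal $\fx$,
and $Y$ with $\fk\fx$ by means of $\mu^*$. Then
$u(y,x)=\Tr_{F/\Q}(\alpha xy)$ with $\alpha$ totally positive, and
$\Hom(X,\Z)$ is identified with $(\alpha\fd\fx)^{-1}$. So
$\Phi_v\cong\OO/\fm$, where
\[\fm=\alpha\,\fd\,\fk\,\fx^2.\]
This gives (\ref{formula}).

\medskip
Consider case (ii). By~\cite{ST}, Theorem 2, $A$ has potentially good reduction
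$\overline A$ over $\overline\F_p$, and inertia acts on
$T_l(A)=T_l(\overline A)$ through a finite group $I$ of automorphisms of
$\overline A$. These commute with $\OO$ and preserve $\mu$. The degree of a
totally real field acting on an abelian variety divides the dimension, so
$\overline A$ has no non-zero proper $\OO$-stable abelian subvariety. Hence the
commutant $\Delta$ of $F$ in $\End(\overline A)\otimes\Q$ is a division algebra.
In particular, $I$ acts faithfully on each two-dimensional representation
$V_\lambda(\overline A)$ with $\lambda\nmid p$, and it does so with determinant
$1$.

Thus $I$ is isomorphic to a finite non-abelian subgroup of $\mathrm{SL}_2(\C)$.
Such a group either contains the quaternion group of order $8$, or is binary
dihedral of order $4m$ with $m\geq3$ odd. Also, $I$ has a normal Sylow
$p$-subgroup with cyclic quotient. If $p=2$, this excludes the second
possibility, and we let $G\subset I$ be a quaternion group of order $8$. If
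$p=3$, it excludes the first and forces $m$ to be a power of $3$, and we let
$G\subset I$ be binary dihedral of order $12$.

In either case $G$ acts faithfully on the supersingular elliptic curve $E$ over
$\overline\F_p$. It spans an order in $\End(E)\otimes\Q$ whose discriminant is a
power of $p$, so $\Z_l[G]$ maps onto $\End(T_l(E))$ for $l\neq p$. Moreover,
$\End(E)\otimes\Q$ is the only simple quotient of $\Q[G]$ into which $G$ embeds.
So $\Q[G]\rightarrow\Delta$ factors through it.

It follows that $G$ acts absolutely irreducibly on $V_\lambda(\overline A)$. The
Frobenius endomorphism $\pi\in\Delta$ over a large finite field $\F_q$ commutes
with $G$, so it acts there as a scalar. Its determinant is $q$, so $\pi^2=q$. By
Tate's theorem~\cite{tate}, $\overline A$ is isogenous to $E^g$, and
$\Hom(E,\overline A)\otimes\Z_l=\Hom(T_l(E),T_l(\overline A))$ for $l\neq p$.

Let $X$ be the group of $G$-equivariant homomorphisms
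$E\rightarrow\overline A$. By Morita equivalence,
\begin{equation}
T_l(\overline A)=T_l(E)\otimes_\Z X\quad(l\neq p).\label{morita}
\end{equation}
So $X$ is an invertible $\OO$-module, which we identify with a fractional ideal
$\fx$. For $x,y\in X$, the endomorphism $b(x,y)=x^\vee\mu y$ of $E$ commutes
with $G$, so it is an integer. The form $b$ is symmetric and positive definite,
and $\OO$ is self-adjoint for it. Hence $b(x,y)=\Tr_{F/\Q}(\alpha xy)$ with
$\alpha$ totally positive.

Under (\ref{morita}), the Weil pairing of $\mu$ is the tensor product of the
Weil pairing of $E$ with $b$. The dual of $X$ for $b$ is
$(\alpha\fd\fx^2)^{-1}X$. So $\fk$ and $\alpha\fd\fx^2$ agree at all primes not
dividing $p$, which gives (\ref{formula}).
\finpf

\section{Newforms of Prime Level}\label{newforms}
From now on $K=\Q$. If $f=\sum a_nq^n$ is a newform of weight $2$ on
$\Gamma_0(N)$ with coefficient field $F$, then $A_f$ is of type $F$. Conversely,
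every variety of type $F$ over $\Q$ is isogenous to such an $A_f$
(\cite{ribet92}, \cite{KW}). The $\lambda$-adic representations of $A_f$ have
cyclotomic determinant, and their conductor away from $l$ is that of $f$
(\cite{carayol}). Call $\lambda$ {\em Eisenstein} if
$a_r\equiv1+r\pmod\lambda$ for all but finitely many primes $r$.

In this section, we prove the following theorem:

\begin{theorem}\label{prime}
Let $f$ be a newform of weight $2$ on $\Gamma_0(Mp)$, where
\[M\in\{1,2,3,5,6,7,10,13\}\]
and $p$ is a prime not dividing $M$. Then $A_f$ is isogenous over $\Q$ to a
maximal variety $A$ with $c(A)=[\fd]$, so that
$A(\C)\cong\C^g/(\OO+\OO\tau)$ as in Lemma~\ref{class}.

Moreover, the following are equivalent:
\begin{enumerate}
\item[(a)] $A_f$ is isogenous over $\Q$ to a principally polarised abelian
variety with endomorphism ring $\OO$;
\item[(b)] the class of $\fd$ in $\Cl$ is a square times a product of classes of
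Eisenstein primes;
\item[(c)] if $L/F$ is a quadratic extension, unramified at all finite primes,
in which all Eisenstein primes split, then $4$ divides $s(L)$.
\end{enumerate}
\end{theorem}
The proof shows that the component group at $p$ is invisible in $\Cl/R$. The use
of level lowering to control this group goes back to J.-F. Mestre and
J. Oesterl\'e~\cite{MO} for elliptic curves of prime conductor. For optimal
quotients of $J_0(p)$, M. Emerton~\cite{emerton} has determined it exactly. We
need only its support, but for a maximal variety, so we give the argument.

Since the level is squarefree, $A_f$ is semistable, with multiplicative
reduction at the primes dividing $Mp$. Let $A$ be a maximal member of its
isogeny class, and let $\chi$ be the cyclotomic character modulo $l$.

\begin{lemma}\label{eis}
A prime $\lambda$ is Eisenstein if and only if it is reducible, and in that case
$a_r\equiv1+r\pmod\lambda$ for all primes $r\nmid Mpl$. If $\lambda$ is not
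reducible, then $A[\lambda]$ is absolutely irreducible.
\end{lemma}
\pf If $\lambda$ is Eisenstein, then $A[\lambda]$ has semisimplification
$1\oplus\chi$ by the Chebotarev and Brauer--Nesbitt theorems, so it is
reducible.

Suppose that $A[\lambda]$ is not absolutely irreducible. Inertia away from $l$
acts unipotently, so the two constituent characters are unramified away from
$l$. They have order prime to $l$, so they are powers of $\chi$ by the
Kronecker--Weber theorem. On inertia at $l$ they are $1$ and $\chi$. This follows
from~\cite{raynaud}, Corollaire 3.4.4, if $A$ has good reduction at $l$, and from
the uniformisation recalled below if not. So the semisimplification is
$1\oplus\chi$, which gives the remaining statements.
\finpf

\begin{lemma}\label{support}
Every prime $\lambda$ dividing the annihilator $\fm$ of $\Phi_p$ is reducible.
\end{lemma}
\pf Let $X,Y$ be as in the proof of Theorem~\ref{local}(i), and let $k$ be a
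finite unramified extension of $\Q_p$ which splits the tori. There is an
$\OO$-linear uniformisation $A(\overline k)=\Hom(X,\overline k{}^*)/Y$, in which
the valuation of the period pairing is the monodromy pairing
(see~\cite{ribet76}, Ch. III). After choosing generators of $Y$ and $\Hom(X,\Z)$
over the local ring $\OO_{(\lambda)}$, the periods are given by one element
$t\in k^*\otimes\OO_{(\lambda)}$, whose valuation generates
$\fm\OO_{(\lambda)}$. The module $A[\lambda]$ is the extension of $\OO/\lambda$
by $\mu_l\otimes\OO/\lambda$ whose Kummer class is $t$ modulo $\lambda$.

As $\lambda$ divides $\fm$, this class lies in $\OO_k^*\otimes\OO/\lambda$. So
$A[\lambda]$ is unramified at $p$ if $l\neq p$, and is {\em peu ramifi\'e} if
$l=p$.

Suppose that $\lambda$ is not reducible. Then $A[\lambda]$ is odd and absolutely
irreducible. We use the level and weight attached to it in~\cite{serre},
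\S\S1 and 2. The level divides $M$ and is prime to $l$. The weight is $2$, except
that when $l$ divides $M$ it may be $l+1$ (for $l$ odd) or $4$ (for $l=2$). By
Serre's conjecture, proved in~\cite{KW} and~\cite{kisin}, $A[\lambda]$ arises
from a cuspidal eigenform on $\Gamma_1$ of that weight and level. This form
therefore lies in $S_2(\Gamma_1(M))$, or in one of the following spaces:
\begin{center}
\begin{tabular}{|c|l|}\hline
$l$&Spaces\\\hline
$2$&$S_4(\Gamma_1(3)),\ S_4(\Gamma_1(5))$\\
$3$&$S_4(\Gamma_1(2))$\\
$5$&$S_6(\Gamma_1(2))$\\
$7$&$S_8(\Gamma_1(1))$\\
$13$&$S_{14}(\Gamma_1(1))$\\\hline
\end{tabular}
\end{center}
All of these vanish except $S_2(\Gamma_1(13))$ and $S_4(\Gamma_1(5))$.

The eigenforms in $S_2(\Gamma_1(13))$ have characters of order $6$. These are
non-trivial modulo every prime, contradicting $\det A[\lambda]=\chi$.

The space $S_4(\Gamma_1(5))$ has dimension $1$, so in this case the image of the
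Galois group is $\mathrm{GL}_2(\F_2)$. The corresponding cubic field is
unramified outside $2$ and $5$, and inertia at $5$ has order at most $2$. Its
discriminant therefore divides $40$. But the only cubic discriminants of absolute
value at most $40$ are $-23$ and $-31$, so this too is impossible.
\finpf

\pf {\bf(of Theorem~\ref{prime})} By Lemma~\ref{support}, $[\fm]\in R$. So
$c(A)R=[\fd]R$ by Theorem~\ref{local}(i). Proposition~\ref{coset} now gives the
first statement and, with Lemma~\ref{eis}, the equivalence of (a) and (b). The
equivalence with (c) follows from Lemma~\ref{hecke}.
\finpf

\section{Curves of Genus $2$ with Real Multiplication}\label{genus2}
In this section, $F$ is real quadratic, of discriminant $D$. We say that a
newform $f$ of weight $2$ on $\Gamma_0(N)$ with coefficient field $F$ {\em comes
from a curve} if $A_f$ is isogenous over $\Q$ to the jacobian of a curve of genus
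$2$ defined over $\Q$. We prove the following theorems:

\begin{theorem}\label{curves}
Suppose that $N=Mp$ is as in Theorem~\ref{prime}. Then $f$ comes from a curve if
and only if
\begin{equation}
D=x^2+ny^2\quad\mbox{for some }x,y\in\Q,\label{conic}
\end{equation}
where $n$ is some product (possibly empty) of distinct rational primes, each of
which is the norm of an Eisenstein prime. The curve can then be chosen so that
its jacobian has endomorphism ring $\OO$.

In particular, if $D$ is a sum of two squares, then $f$ always comes from a
curve.
\end{theorem}

\begin{theorem}\label{rare}
Suppose that $f$ comes from a curve. Suppose also that $N$ is prime, or that one
of $\ord_2N$, $\ord_3N$ is odd and at least $3$. Then (\ref{conic}) holds for
some positive divisor $n$ of $30$.

The number of discriminants $D\leq T$ with this property is $O(T/\sqrt{\log T})$.
\end{theorem}

For a newform of prime level with no Eisenstein prime, Theorem~\ref{curves} says
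that there is a curve exactly when $D$ is a sum of two squares. The fields
$\Q(\sqrt3)$ and $\Q(\sqrt{21})$ both occur at prime level (see~\cite{CM}). For
these, there is a curve exactly when some Eisenstein prime is generated by an
element of negative norm.

By modularity, Theorem~\ref{rare} implies that, for almost all real quadratic
fields $F$, no curve of genus $2$ over $\Q$ has a jacobian of type $F$ whose
conductor is the square of a prime. For example, take $D=77$. It is not a sum of
two squares. The primes $2,3,5$ are inert in $F$, so $-n$ is not a norm from $F$
for any other divisor $n$ of $30$. By the first paragraph of the proof below,
(\ref{conic}) fails for all these $n$, and $\Q(\sqrt{77})$ is excluded.

\bigskip
\pf {\bf(of Theorem~\ref{curves})} By Gauss's principal genus theorem, the class
of an ideal is a square in $\Cl$ if and only if its norm is the norm of an
element of $F^*$. Let $\fe$ be an ideal of norm $n$. The ideal $\fd$ has norm
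$D$, and the element $\sqrt D$ has norm $-D$. So $[\fd\fe]$ is a square if and
only if $-n$ is a norm from $F$. This holds if and only if $D$ is a norm from
$\Q(\sqrt{-n})$. Thus
\begin{equation}
[\fd\fe]\mbox{ is a square in }\Cl\ \Longleftrightarrow\
D=x^2+ny^2\mbox{ is soluble in }\Q.\label{genus}
\end{equation}
In condition (b) of Theorem~\ref{prime}, we may discard inert primes, repeated
primes and pairs of conjugate primes. So, by (\ref{genus}), that condition is the
one in the present theorem.

If $f$ comes from a curve, then condition (a) of Theorem~\ref{prime} holds, by
Proposition~\ref{surface}. Conversely, let $A$ be as in condition (a). It is
semistable over $\Q$, so all its endomorphisms are defined over $\Q$
(\cite{ribet75}), and hence it is absolutely simple. An absolutely simple
principally polarised surface over $\Q$ is the jacobian of a curve over $\Q$, by
Weil's theorem (see~\cite{GGR}, Theorem 3.1).
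\finpf

\pf {\bf(of Theorem~\ref{rare})} Suppose first that $N$ is prime. It is odd, as
$X_0(2)$ has genus $0$. If $D\leq32$, then either $D$ is a sum of two squares or
it is one of
\[12=3^2+3\cdot1^2,\quad21=3^2+3\cdot2^2,\quad24=4^2+2\cdot2^2,\quad
28=5^2+3\cdot1^2.\]
So we may assume that $D>32$. Both $a_2$ and its conjugate $a_2'$ have absolute
value at most $2\sqrt2$, and $(a_2-a_2')^2$ is an integer multiple of $D$. Hence
$a_2\in\Z$ and $1\leq3-a_2\leq5$. By Lemma~\ref{eis}, every Eisenstein prime
divides $2(3-a_2)$, and so divides $30$. Now apply Theorem~\ref{curves}.

Suppose next that $p\in\{2,3\}$ and that $\ord_pN$ is odd and at least $3$. If
the reduction at $p$ were potentially multiplicative, then $\ord_pN$ would be $1$
or twice the conductor exponent of a quadratic character. If inertia acted
through a finite abelian group, it would act by a character and its inverse, and
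$\ord_pN$ would be even. So we are in case (ii) of Theorem~\ref{local}. By
Propositions~\ref{coset} and~\ref{surface}, the isogeny class has a maximal
member $A$ with $c(A)=1$. Hence $[\fd\fm]$ is a square for an ideal $\fm$ whose
norm is a power of $p$. By (\ref{genus}), equation (\ref{conic}) holds with $n=1$
or $n=p$.

Finally, if (\ref{conic}) holds, then no prime inert in $\Q(\sqrt{-n})$ divides
$D$ to an odd power. Since $D$ is a fundamental discriminant, no odd inert prime
divides it. For each of the eight values of $n$, an upper bound sieve shows that
there are $O(T/\sqrt{\log T})$ such integers up to $T$.
\finpf

\section{Isogeny Classes without Principal Polarisations}\label{examples}
In this section, we show that the obstruction can be non-trivial over $\Q$. We
prove the following theorem:

\begin{theorem}\label{none}
Let $r\equiv3\pmod4$ be prime, and let $F$ be the maximal real subfield of
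$\Q(\zeta_{4r})$, of degree $r-1$. There are infinitely many newforms $f$ of
weight $2$ and trivial character, with coefficient field $F$, such that $A_f$ is
not isogenous over $\Q$ to any principally polarised abelian variety.
\end{theorem}
The construction is a dihedral version of one due to Howe~\cite{howe2}, who
twists a power of an elliptic curve by a cyclic group; his varieties have
multiplication by a cyclotomic field over the ground field. When $r=3$, we obtain
a surface with endomorphism ring $\Z[\sqrt3]$ and a polarisation of type $(1,3)$.
So the sufficient condition reported in~\cite{bending}, \S8 (degree coprime to
twice the conductor of the order) needs a further hypothesis on $F$.

\bigskip
\pf {\bf(of Theorem~\ref{none})} Put $\omega=\zeta_r$ and $L=\Q(i,\omega)$, so
that $\OO_L=\Z[i]\otimes\Z[\omega]$. Since $4r$ is not a prime power, $L/F$ is
unramified at all finite primes.

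Choose distinct primes $q_1,q_2\equiv1\pmod{4r}$. The ring class group of
$\Q(i)$ of conductor $q_j$ is cyclic of order $(q_j-1)/2$, so it has a character
of order $r$. The product of these two characters cuts out a cyclic extension
$H/\Q(i)$ of degree $r$. It is totally ramified above $q_1$ and $q_2$, and is
dihedral over $\Q$. Let $W$ be the group $\Z[\omega]$, on which a generator of
$\Gal(H/\Q(i))$ acts as multiplication by $\omega$, and a chosen reflection acts
as complex conjugation.

Let $E$ be the elliptic curve $Y^2=X^3+q_1q_2X$, and let $A=E\otimes_\Z W$ be the
corresponding twist of $E^{r-1}$ over $\Q$. The ring $\OO_L$ acts on $A$ over
$\overline\Q$, and $T_l(A)=T_l(E)\otimes W$ is free of rank $1$ over
$\OO_L\otimes\Z_l$. A Galois element acts $\OO_L$-linearly if it fixes $i$, and
conjugate-linearly otherwise. So $\OO$ acts on $A$ over $\Q$.

Given $l$, choose $q_j\neq l$. A generator of tame inertia at $q_j$ acts on
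$T_l(E)$ as $\pm i$, and on $W$ as a primitive $r^{th}$ root of unity. So it acts
on $T_l(A)$ as a root of unity $\zeta\in L$ of order $4r$. This has three
consequences.
\begin{itemize}
\item An endomorphism defined over $\Q$ commutes with $\zeta$ and with a
conjugate-linear automorphism, so it lies in $F\otimes\Q_l$. Hence $A$ is of type
$F$.
\item Every Galois stable lattice in $T_l(A)\otimes\Q_l$ is stable under
$\Z[\zeta]=\OO_L$. Hence every variety isogenous to $A$ is maximal.
\item If $\lambda$ is inert in $L$, then the characteristic polynomial of $\zeta$
on $A[\lambda]$ is irreducible over $\OO/\lambda$, because $\OO_L=\OO[\zeta]$.
Hence $L$ is admissible.
\end{itemize}

The form $\Tr_{\Q(\omega)/\Q}(x\overline y)$ on $W$ is positive definite and
Galois invariant, so it defines a polarisation on $A$ over $\Q$. The different of
$\Q(\omega)$ is $(1-\omega)^{r-2}$, so the ideal $\fk$ of this polarisation
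satisfies $\fk\OO_L=(1-\omega)^{r-2}\OO_L$. As $r\equiv3\pmod4$, the ideal
$(1-\omega)\OO_L$ is prime. It is stable under complex conjugation and $L/F$ is
unramified, so it equals $\fp\OO_L$ for a prime $\fp$ of $F$ which is inert in
$L$. Therefore
\[\epsilon_L(\fk)=\epsilon_L(\fp)^{r-2}=-1,\]
and the obstruction is non-trivial. Since all members of the isogeny class are
maximal, none of them has a principal polarisation.

As $A$ is of type $F$, it is isogenous to some $A_f$. The level of $f$ is
divisible by $q_1q_2$, so varying these primes gives infinitely many newforms.
\finpf

\end{document}
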